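\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newtheorem{result}{Result}

\begin{document}

\title{Exact Closing of Band Gaps by Quasi-1D Confinement: A Sharp Binding Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of finite-range scatterers on the axis of a hard-wall or parabolic waveguide is analysed with all partial waves and all closed channels retained. It is proved that changing the guide radius alone closes band gaps exactly. For widely spaced spherical wells, a low-lying gap can be closed if and only if a single well has a bound state in free space, apart from two depths that are left undecided. Large $s$- and $p$-wave scattering lengths are not needed. For a general potential, a count of one- and three-dimensional bound states gives a condition under which a number of gaps proportional to the lattice constant must close and reopen with inverted parity. For spherical wells that bind an $s$ wave but no $p$ wave, the second gap closes at every lattice constant. Near a nondegenerate threshold resonance the closings form a sequence of Dirac points, whose positions and slopes are derived.
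\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Whether a periodic system conducts depends on its band gaps, and these are normally fixed together with the lattice. A chain placed inside a waveguide has one more parameter, the radius of the guide. It is then natural to ask which chains can have their gaps closed by this parameter alone.

Tight confinement is known to alter the scattering by a single center. It produces confinement-induced resonances (CIRs) in the $s$ wave~\cite{olshanii}, the $p$ wave~\cite{granger} and higher waves~\cite{giannakeas}. When even and odd waves act together it can also produce total transmission, the dual CIR~\cite{dual}. Kim~\cite{kim} used this effect to propose a mechanism for closing the gaps of a chain. The band equation derived there assumes $R_V\ll R\ll a$, where $R_V$ is the range of a scatterer, $R$ the guide radius and $a$ the lattice constant. It keeps two partial waves and replaces the sum over closed channels by an integral. Its numerical solution shows vanishing or nearly vanishing gaps for a spherical well of depth $4.6\,\hbar^2/mR_V^2$, chosen to make both scattering lengths large.

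Related chains have been solved with zero-range interactions, either in one dimension (1D) with even and odd waves~\cite{negretti} or in a guide with $s$ waves~\cite{exner,sroczynska}. The closest rigorous work is that of Chesnel and Nazarov~\cite{chesnel}, which builds on Ref.~\cite{grieser}. They show asymptotically that the bands of a thin periodic guide are generically narrow, and that they widen and shrink again when a resonator in each cell is inflated through a threshold resonance. The relation between band-edge parities, gap closings and Zak phases is also well established~\cite{zak,hughes,xiao,lin}. These works do not determine which fixed three-dimensional (3D) potentials admit an exact closing by confinement.

Here this question is treated for the full Schr\"odinger equation. For widely spaced wells of the kind used in Ref.~\cite{kim}, the critical depth turns out to be
\begin{equation}
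|V_0|=\frac{\pi^2\hbar^2}{8mR_V^2}\approx1.23\,\frac{\hbar^2}{mR_V^2},
\end{equation}
the depth at which one well first binds. Up to this depth the low-lying gaps stay open. Beyond it, with two possible exceptions, at least one of them closes and reopens. For a general potential we obtain a sufficient condition, in terms of data of the unconfined scatterer, for a number of gaps proportional to $a$ to close. A separate argument holds at every lattice constant and proves an exact closing for the parameters used in Ref.~\cite{kim}.

Section~\ref{sec:model} defines the model. Section~\ref{sec:local} counts the even and odd states of one confined scatterer. In Sec.~\ref{sec:bands} these counts are turned into statements about the gaps, Results~\ref{res:index}--\ref{res:dirac}. Their scope is discussed in Sec.~\ref{sec:discussion}.

\section{\label{sec:model}A Confined Chain of Finite-Range Scatterers}

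We set $\hbar^2/2m=1$ and $R_V=1$, and consider
\begin{equation}
H=-\nabla^2+U_R(\rho)+\sum_{n\in\mathbb Z}V(|\bm r-na\bm e_3|).
\end{equation}
The potential $V$ is real, bounded, piecewise continuous and zero for $r>1$. We only require $a>2$, and write $\ell=a-2$. The confinement $U_R$ is either a hard wall at $\rho=R$ or the parabola $\rho^2/R^4$, with any $R>0$. The \emph{spherical well} is $V=-\xi^2$ for $r<1$, so that $\xi^2=2m|V_0|R_V^2/\hbar^2$. It binds in free space exactly when $\xi>\pi/2$.

As in Ref.~\cite{kim}, we work with axially symmetric states. Let $\varphi_\nu(\rho)$, $\nu\ge0$, be the normalized transverse modes and $q_\nu^2$ their energies. Put $\Delta_\nu=q_\nu^2-q_0^2\propto R^{-2}$ and measure energies from the threshold, $\varepsilon=E-q_0^2$.

The Bloch energies $\varepsilon_1(k)\le\varepsilon_2(k)\le\dots$ are numbered from the bottom of the spectrum. Gap $n$ is \emph{open} if $\max_k\varepsilon_n<\min_k\varepsilon_{n+1}$. At $k=0$ and $k=\pi/a$ the states can be taken even or odd under $z\to-z$. We say that gap $n$ \emph{closes exactly} if $\varepsilon_n=\varepsilon_{n+1}$ at one of these points, with an even and an odd state sharing that energy.

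Levels will be counted with the min--max principle. The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite. A form is \emph{nondegenerate} if its kernel is trivial. On a bounded interval of $z$, our forms are compact perturbations of a coercive form with respect to the norm
\[
\|\psi\|_1^2=\int\left[|\nabla\psi|^2+(1+U_R)|\psi|^2\right]d^3r .
\]
Nondegeneracy and the index are therefore stable under perturbations that are small in this norm.

After the substitution $\rho\to R\rho$ the forms are norm continuous in $R$. Indeed, the transverse terms are multiplied by powers of $R$, while $V$ varies continuously in $L^{3/2}$, which suffices by the Sobolev inequality. In particular, all levels are continuous in $R$.

Below, $c$ and $C$ are positive constants independent of $a$, $k$ and $n$.

\section{\label{sec:local}Local States of a Confined Scatterer}

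Consider a single scatterer and call the region $|z|<1$ its core. For a function $\psi$ on the core, let $u_\nu^\pm$ be its components along $\varphi_\nu$ at $z=\pm1$, and let
\[
Q[\psi]=\int_{|z|<1}\left[|\nabla\psi|^2+(U_R+V-q_0^2-\varepsilon)|\psi|^2\right]d^3r .
\]
For $\varepsilon\le0$, the continuation of least energy to $|z|>1$ has components $u_\nu^\pm e^{-\kappa_\nu(|z|-1)}$, where $\kappa_\nu=(\Delta_\nu-\varepsilon)^{1/2}$. Adding its energy gives
\begin{equation}
\label{eq:T}
T[\psi]=Q[\psi]+\sum_{\nu\ge0}\kappa_\nu\left(|u_\nu^+|^2+|u_\nu^-|^2\right).
\end{equation}
The sum is bounded by $C\|\psi\|_1^2$, because $\kappa|u(\pm1)|^2\le C\int_{-1}^1[|u'|^2+(1+\kappa^2)|u|^2]dz$ in each channel.

Any function on the guide is such a continuation plus a function that vanishes on the core. The two parts are orthogonal for the energy form, which is positive on the second. Hence the indices $N_+$ and $N_-$ of $T$ on even and odd functions count the bound states below $\varepsilon$. We write
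\begin{equation}
M=N_++N_-,\qquad I=N_+-N_- ,
\end{equation}
and call $(R,\varepsilon)$ \emph{regular} if $T$ is nondegenerate. When $\varepsilon$ is not mentioned, it is zero.

At $\varepsilon=0$ it is also useful to put $\psi=w^{1/2}f$ with $w=\varphi_0^2/\varphi_0^2(0)$. The form on the whole guide becomes
\begin{equation}
\label{eq:W}
W[f]=\int w\left(|\nabla f|^2+V|f|^2\right)d^3r ,
\end{equation}
where $f$ may tend to constants at infinity. It has the same index and kernel dimension as $T$. The weight is $w=J_0^2(q_0\rho)$ for the wall and $w=e^{-\rho^2/R^2}$ for the parabola. In both cases it is decreasing and log-concave, and it tends to $1$ locally uniformly as $R\to\infty$.

\emph{Tight guide.}
Write $\psi=u(z)\varphi_0+\psi_\perp$, with $\psi_\perp$ in the closed channels. If $\psi_\perp=0$, then $T$ reduces to the corresponding 1D form $T_{\rm 1D}[u]$ with the potential $\bar V(z)=\int V\varphi_0^2\,dx\,dy$. For general $\psi$ and any $\eta>0$,
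\begin{equation}
\label{eq:tight}
\begin{split}
T[\psi]\ge{}&T_{\rm 1D}[u]-\eta\|u\|^2\\
&+\left(\Delta_1-\|V\|_\infty-\|V\|_\infty^2/\eta\right)\|\psi_\perp\|^2 .
\end{split}
\end{equation}
As $R\to0$, we have $\Delta_1\to\infty$ and $\bar V\to V(|z|)$ in $L^1$. If the 1D form of $V(|z|)$ is nondegenerate, then $(R,\varepsilon)$ is regular for small $R$ and $N_\pm$ take their 1D values. The same two bounds show that the levels on a finite interval, with Neumann or Dirichlet ends, converge to the 1D levels.

The 1D levels are simple and alternate in parity, starting with an even one. If $V(|z|)$ has $M_0$ bound states, the tight limit of $I$ is thus
\begin{equation}
\label{eq:I0}
I_0=\begin{cases}1,&M_0\text{ odd},\\0,&M_0\text{ even}.\end{cases}
\end{equation}

For the spherical well, the 1D form at $\varepsilon=0$ has eigenvalues $(j\pi/2)^2-\xi^2$ with $j\ge0$, so $M_0=\lceil2\xi/\pi\rceil$. Small radii remain regular, with this count, even if $\xi=j\pi/2$. To see this, bound $T$ from below by setting $V=-\xi^2$ on the whole core. For small $R$ the lower form has $M_0$ negative directions and the single kernel vector $\varphi_0\cos[j\pi(z+1)/2]$. This vector does not vanish outside the ball, so $T$ is strictly positive on it. Hence $T$ is positive definite on a subspace of codimension $M_0$, while the trial functions $u\varphi_0$ supply $M_0$ negative directions.

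\emph{Wide guide.}
As $R\to\infty$, the levels below a fixed $\varepsilon<0$ converge to the free-space levels. The lower bound follows from $U_R\ge0$ and $q_0\to0$, and the upper bound from compactly supported trial functions.

The threshold needs more care. Let $a_s$ be the $s$-wave scattering length and $B_l$ the number of free-space radial bound states of angular momentum $l$. Assume that $a_s\ne0$ and that there is no zero-energy bound state with $l\ge1$. We compare $W$ with the form $\int(|\nabla f|^2+V|f|^2)$ on a ball of radius $\Lambda>1$, where $w\to1$ uniformly.

Discarding the exterior of the ball lowers $W$. For large $R$, the index plus the kernel dimension of $W$ is therefore at most the index of the ball form with a free boundary, provided the latter is nondegenerate. Conversely, a function whose components with $l\ge1$ vanish at $r=\Lambda$ can be continued by a constant at no cost. The index of the ball form on such functions is thus a lower bound for the index of $W$. Both bounds hold for each parity, and the component $l$ has parity $(-1)^l$.

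For $l=0$ the two bounds involve the same radial problem. Its zero-energy solution is $f=1-a_s/r$ for $r\ge1$, so it is nondegenerate. By Sturm's theorem its index is the number of zeros of $f$, plus one if $f'/f<0$ at $\Lambda$. This equals $B_0+\Theta$, where $\Theta=1$ if $a_s$ is negative or infinite and $\Theta=0$ otherwise. The extra state is the confinement-induced bound state familiar from Ref.~\cite{bergeman}.

For $l\ge1$, eliminating the shell $1<r<\Lambda$ leaves a boundary term at $r=1$. Its coefficient tends to $l+1$ as $\Lambda\to\infty$, for both boundary conditions. The limiting form is nondegenerate and has index $B_l$. Only the finitely many $l$ with $l(l+1)\le\|V\|_\infty$ matter, so a single large $\Lambda$ serves for all of them.

It follows that all large $R$ are regular, with
\begin{equation}
\label{eq:Iinf}
I_\infty=\Theta+\sum_{l\ge0}(-1)^lB_l .
\end{equation}

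\emph{The two limits for the spherical well.}
Let $x_{l,i}$ be the $i$th positive zero of the spherical Bessel function $j_l$, and let $Z_l$ be the number of such zeros below $\xi$. The radial problems above give $B_0+\Theta=1+Z_1$ and $B_l=Z_{l-1}$ for $l\ge1$. They are nondegenerate unless $\xi$ is one of the $x_{l,i}$. With $x_{1,1}\approx4.493$, $x_{2,1}\approx5.763$ and $x_{3,1}\approx6.988$, one obtains Table~\ref{tab}.

\begin{table}[b]
\caption{\label{tab}Even minus odd bound states of a spherical well in a tight guide ($I_0$) and a wide guide ($I_\infty$).}
\begin{ruledtabular}
\begin{tabular}{lcc}
Range of $\xi$ & $I_0$ & $I_\infty$\\ \hline
$(0,\pi/2]$ & 1 & 1\\
$(\pi/2,\pi)$ & 0 & 1\\
$(\pi,x_{1,1})$ & 1 & 0\\
$(x_{1,1},3\pi/2]$ & 1 & 2\\
$(3\pi/2,x_{2,1})$ & 0 & 2\\
$(x_{2,1},2\pi)$ & 0 & 1\\
$(2\pi,x_{3,1})$ & 1 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

For deep wells $I_\infty$ grows at least linearly in $\xi$. For each $i\le Z_0$, let $l_i$ be the largest $l$ with $x_{l,i}<\xi$. Then $\sum_l(-1)^lZ_l$ is the number of even $l_i$. Since $Z_0-Z_1\le1$,
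\begin{equation}
\label{eq:odd}
I_\infty=1+Z_1-Z_0+\#\{i:l_i\text{ odd}\}\ge\#\{i:l_i\text{ odd}\}.
\end{equation}
We have $l_i=\lceil\mu_i-3/2\rceil$, where $\mu_i$ is the order for which the $i$th zero of $J_\mu$ equals $\xi$. For $0.40\le\mu_i/\xi\le0.45$, the uniform expansion of Bessel zeros~\cite{dlmf} gives
\[
\sqrt{\xi^2-\mu_i^2}-\mu_i\arccos(\mu_i/\xi)=(i-\tfrac14)\pi+O(1/\xi).
\]
Hence $\mu_i-\mu_{i+1}=\pi/\arccos(\mu_i/\xi)+O(1/\xi)$, which lies in $(5/2,3)$ for large $\xi$. Each step $l_i-l_{i+1}$ is then $2$ or $3$, and two successive steps cannot both be $2$. So at least one of any three successive $l_i$ in this range is odd. Equation~(\ref{eq:odd}) yields $I_\infty\ge c\xi$.

Some intermediate depths have $I_0=I_\infty$. To cover them, we compare the four lowest levels for any $\xi>3\pi/2$. In a tight guide two of them are even and two are odd.

In free space, the interior wave number $K$ of the $i$th level of angular momentum $l$ lies in $(x_{l-1,i},x_{l,i})$, where $x_{-1,i}=(i-\frac12)\pi$. The levels $1s$, $1p$, $1d$ and $2s$ are all bound. These intervals place them strictly below every other level, except that $1f$ and $2s$ remain to be compared when $x_{2,1}<K_{1f}<2\pi$. With $\kappa=(\xi^2-K^2)^{1/2}$, the $1f$ matching condition is
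\[
-\frac{Kj_2(K)}{j_3(K)}=\frac{\kappa^2(\kappa^2+3\kappa+3)}{\kappa^3+6\kappa^2+15\kappa+15}>\kappa-3 .
\]
On $(x_{2,1},2\pi)$ the left side increases to $12\pi^2/(4\pi^2-15)<5$, so $\kappa<8$. On the same interval $-K\cot K$ increases from $(x_{2,1}^2-3)/3>10$. Thus $K\cot K+\kappa<0$ at $K_{1f}$. This function decreases with $K$ between $\pi$ and $2\pi$ and vanishes at $K_{2s}$, so $K_{2s}<K_{1f}$.

Choosing in each limit a negative energy just above the fourth level, we obtain regular pairs $(R,\varepsilon)$ with
\begin{equation}
\label{eq:four}
(N_+,N_-)=\begin{cases}(2,2),&R\text{ small},\\(3,1),&R\text{ large}.\end{cases}
\end{equation}

\emph{Shallow and repulsive potentials.}
Let $V$ be nonzero on some interval. If $V\ge0$, Eq.~(\ref{eq:W}) is positive definite, so every $R$ is regular and $M=0$.

Suppose instead that $-\pi^2/4\le V\le0$. For odd $\psi$, each line parallel to the axis satisfies $\int_{-1}^1|\partial_z\psi|^2dz\ge(\pi^2/4)\int_{-1}^1|\psi|^2dz$. Hence $T\ge0$. Equality would require $\psi\propto\varphi_0\sin(\pi z/2)$ and also $\psi=0$ outside the ball, which forces $\psi=0$.

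For even functions we use the weighted Payne--Weinberger inequality~\cite{payne,ferone}. On a convex domain of diameter $d$ with a log-concave weight $\omega$, it states that $\int\omega|\nabla f|^2\ge(\pi/d)^2\int\omega|f|^2$ whenever $\int\omega f=0$. Apply it with $\omega=\rho w$ to the part of the quarter disk $\rho,z>0$, $\rho^2+z^2<1$ that lies inside the guide. Here $d\le\sqrt2$, so the constant is at least $\pi^2/2$, which exceeds the depth. Thus $W$ is positive definite on an even subspace of codimension one. Since also $W[1]<0$, every $R$ is regular and
\begin{equation}
\label{eq:shallow}
(N_+,N_-)=(1,0).
\end{equation}

\section{\label{sec:bands}Gap Closing under Confinement}

A cell of the chain consists of a core and a free segment $1<z<a-1$ of length $\ell$. Let $\varepsilon<\Delta_1$ not be a Dirichlet level of the segment. Any Bloch trial function splits into a part supported in the segment and a part that solves the Schr\"odinger equation there. The two parts are orthogonal for the form of $H-E$.

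On the first part this form has index $j=\lfloor p\ell/\pi\rfloor$ if $\varepsilon=p^2>0$, and $j=0$ if $\varepsilon<0$. On the second part it equals
\begin{equation}
\label{eq:S}
\begin{split}
S_k[\psi]=Q[\psi]+\sum_{\nu\ge0}\kappa_\nu\Big[&\coth(\kappa_\nu\ell)\left(|u_\nu^+|^2+|u_\nu^-|^2\right)\\
&-\frac{2\,{\rm Re}\,(e^{ika}u_\nu^-u_\nu^{+*})}{\sinh(\kappa_\nu\ell)}\Big],
\end{split}
\end{equation}
with $\kappa_0=ip$ above threshold. The number of Bloch levels below $\varepsilon$ is $j$ plus the index of $S_k$. No approximation has been made.

Let $R$ be regular and $\varepsilon=p^2$ small. In Eq.~(\ref{eq:S}) the open channel contributes at most $Cp\|\psi\|_1^2/|\sin p\ell|$. The remaining terms differ from the threshold form $T$ by $O(p^2+e^{-c\ell})\|\psi\|_1^2$. So for large $a$ and
\begin{equation}
\label{eq:window}
p\le c\,|\sin p\ell| ,
\end{equation}
the form $S_k$ is nondegenerate with index $M$ for every $k$. These energies lie in an open gap, whose number is $n=M+j$. Taking $p\ell=(j+\frac12)\pi$ shows that all gaps with $M\le n\le ca$ are open. The constants are uniform on compact sets of regular radii.

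Likewise, if $(R,\varepsilon)$ is regular with a fixed $\varepsilon<0$, then $S_k-T=O(e^{-c\ell})$. For large $a$ this energy lies in the open gap $n=M$.

At $k=0$ and $\pi/a$ the splitting respects parity. The $i$th Dirichlet mode of the segment has parity $(-1)^{i+1}e^{ika}$ about a lattice site. The numbers of even states below gap $n$ are therefore $n_+(0)=N_++\lceil j/2\rceil$ and $n_+(\pi/a)=N_++\lfloor j/2\rfloor$, so that
\begin{equation}
\label{eq:sum}
n_+(0)+n_+(\pi/a)=n+I .
\end{equation}

Now suppose that gap $n$ is open at two radii, and that $n_+(k)$ has the values $P<P'$ at them. Take any $i$ with $P<i\le P'$. At the first radius the $i$th even level lies above the gap and the $(n+1-i)$th odd level lies below it. At the second radius their order is reversed. By continuity they coincide in between. At that radius at most $n-1$ levels lie strictly below their common energy, and at least $n+1$ lie at or below it. Hence $\varepsilon_n(k)=\varepsilon_{n+1}(k)$. With Eq.~(\ref{eq:sum}), this proves the following.

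\begin{result}
\label{res:index}
Let $R_1<R_2$ be regular. There is $c>0$ such that, for all large $a$, every gap with
\[
\max\{1,M(R_1),M(R_2)\}\le n\le ca
\]
is open at $R_1$ and $R_2$. If $I(R_1)\ne I(R_2)$, each of these gaps closes exactly in between, through crossings of at least $|I(R_2)-I(R_1)|$ distinct pairs of even and odd levels. If all radii in $[R_1,R_2]$ are regular, they all stay open.
\end{result}

Trial functions in the free segment give $\varepsilon_{n+1}\le[(n+1)\pi/\ell]^2$. For small $c$ all these closings therefore occur below the second channel threshold. The total Zak phase of the lowest $n$ bands is $\pi$ times the number of their odd states at $k=0$ and $\pi/a$~\cite{zak,hughes}. By Eq.~(\ref{eq:sum}) it equals $\pi(n-I)$ modulo $2\pi$, so it jumps when $I$ changes by an odd number.

Result~\ref{res:index} gives closings whenever the numbers in Eqs.~(\ref{eq:I0}) and (\ref{eq:Iinf}) differ. For example, take a potential $V\le0$ of any shape, scaled to just beyond its first 3D bound state. The odd 1D equation is the radial $s$-wave equation, so $M_0=2$ and $I_0=0$, while $I_\infty=1$.

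For the spherical well, we combine the argument above with Eq.~(\ref{eq:shallow}), Table~\ref{tab}, the bound $I_\infty\ge c\xi$ and Eq.~(\ref{eq:four}).

\begin{result}
\label{res:sharp}
Consider a chain of spherical wells.

(a) If $0<\xi\le\pi/2$, then for every interval $[R_1,R_2]$ there is $c>0$ such that, for all large $a$, all gaps $n\le ca$ stay open on that interval. The same holds for any nonzero potential with $V\ge0$ or with $-\pi^2/4\le V\le0$.

(b) If $\xi>\pi/2$ and $\xi\notin\{\pi,x_{1,1}\}$, there are an interval $[R_1,R_2]$ and a number $n$ such that, for all large $a$, gap $n$ is open at both ends and closes exactly in between. For $\xi>3\pi/2$ one can take $n=4$, and this gap closes both at $k=0$ and at $k=\pi/a$.

(c) Suppose that $\xi$ is none of the $x_{l,i}$, and that either $\pi/2<\xi<x_{3,1}$ or $\xi$ is sufficiently large. Then on one interval of radii every gap with $n_0\le n\le ca$ closes and reopens, for all large $a$, with $n_0$ and $c$ independent of $a$. For deep wells the number of level crossings per gap grows at least linearly in $\xi$.
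\end{result}

\emph{Arbitrary lattice constant.}
For the second gap the assumption of large $a$ can be dropped. Let $e_i^{XY}$ be the levels of the half cell $0<z<a/2$, with a Neumann (N) or Dirichlet (D) condition $X$ at $z=0$ and $Y$ at $z=a/2$. The even and odd levels at $k=0$ are $e_i^{\rm NN}$ and $e_i^{\rm DD}$.

Imposing Dirichlet conditions at $z=\pm a/2$ raises the Bloch levels and yields the ND and DD spectra. Removing the Bloch condition from the cell $0<z<a$ lowers them and yields the NN and ND spectra. Since $e_1^{\rm ND}\le e_1^{\rm DD}$ and $e_2^{\rm ND}\ge e_2^{\rm NN}$, it follows that
\begin{equation}
\label{eq:bracket}
\varepsilon_2(k)\le e_1^{\rm DD},\qquad\varepsilon_3(k)\ge e_2^{\rm NN}
\end{equation}
for all $k$. Whenever $e_1^{\rm DD}\le e_2^{\rm NN}$, both bounds are attained at $k=0$, so these two levels are the edges of the second gap.

Take a spherical well with
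\begin{equation}
\label{eq:cond}
0<\xi\le\pi,\qquad\xi^2+\pi^2/\ell^2>\pi^2/4 .
\end{equation}
We first show that $e_1^{\rm DD}<e_2^{\rm NN}$ in 1D, and hence for small $R$. Let $u$ be the second NN eigenfunction and $\varepsilon$ its energy. In the well, $u=\cos Kz$ with $K^2=\xi^2+\varepsilon$. There are three cases.

If $K\le\pi/2$, Eq.~(\ref{eq:cond}) gives $\varepsilon<\pi^2/\ell^2$. Then $u$ has no zero in the well or in the segment, which is impossible for a second eigenfunction.

If $\pi/2<K<\pi$, use $v=u'$ as a DD trial function, a classical device for comparing Neumann and Dirichlet levels~\cite{levine}. Integrating by parts on each side of $z=1$ gives
\[
\int_0^{a/2}\left[v'^2+(V-\varepsilon)v^2\right]dz=\tfrac12\xi^2K\sin2K<0 .
\]

If $K\ge\pi$, use $\sin Kz$ on $(0,\pi/K)$, continued by zero. It has mean energy $\varepsilon$ and is not an eigenfunction. In the last two cases $e_1^{\rm DD}<\varepsilon$, as claimed.

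For large $R$ the order is reversed. The $z$-independent trial functions $\varphi_0$ and $\varphi_1$ give $e_2^{\rm NN}<\Delta_1\to0$. On the other hand, $e_1^{\rm DD}\ge E_L-q_0^2$, where $E_L$ is the bottom of the spectrum of $-\nabla^2+V$ in the unconfined Dirichlet layer $0<z<a/2$.

For $\xi\le\pi$ the well has no odd bound state, so the Dirichlet half-space form is nonnegative and $E_L\ge0$. The continuum of the layer starts at $4\pi^2/a^2$, so $E_L=0$ would be an eigenvalue. Its eigenfunction, continued by zero, would minimize the half-space form. It would then solve the Schr\"odinger equation in the half space while vanishing for $z>a/2$, contrary to unique continuation. Thus $E_L>0$, and the two levels must cross.

\begin{result}
\label{res:all}
Under Eq.~(\ref{eq:cond}) there is a finite radius $R_c>0$ such that the second gap is open for $R<R_c$, shrinks continuously to zero, and closes exactly at $R_c$. The closing occurs at $k=0$, below the second channel threshold. In particular, this holds for every $a>2$ if $\pi/2\le\xi\le\pi$.
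\end{result}

The example of Ref.~\cite{kim} has $\xi^2=9.2$ and $a=14.6$, and is included.

\emph{Position and shape of the closings.}
Finally, let $V(|\bm r|)$ be twice continuously differentiable, so that the forms are $C^2$ in $R$. Suppose that at a radius $R_*$ the kernel of $T$ is spanned by one function $\psi_*$, of parity $\sigma$, with $u_0^+\ne0$.

In a half cell, eliminate only the closed channels of the segment. This leaves a form $t$ on $0<z<1$, whose boundary coefficients are $\kappa_\nu\tanh(\kappa_\nu\ell/2)$ for $Y={\rm N}$ and $\kappa_\nu\coth(\kappa_\nu\ell/2)$ for $Y={\rm D}$. As $\ell\to\infty$ it converges exponentially, together with its first two derivatives in $\varepsilon$ and $R$. Let $u_0$ and $u_0'$ be the open-channel value and slope of a solution at $z=1$. Then $t[\psi,\chi]=u_0'\chi_0$ for every real test function $\chi$ with open-channel value $\chi_0$.

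Near $(\varepsilon,R)=(0,R_*)$ and for large $\ell$, the form of parity $-\sigma$ is invertible. Its solutions therefore obey $u_0=Gu_0'$, with $G$ a $C^2$ function of $\varepsilon$ and $R$.

The form of parity $\sigma$ is invertible on the subspace $u_0=0$. It suffices to check this at the limiting point, where a kernel vector of the restriction satisfies $t[\psi,\chi]=b\chi_0$ for some $b$. Choosing $\chi=\psi_*$ gives $b=0$, so $\psi$ is a multiple of $\psi_*$ and must vanish. Solutions of this parity thus obey $u_0'=\lambda u_0$, with $\lambda$ also $C^2$. For both parities, the core norm is at most $C(|u_0|+|u_0'|)$.

At $\ell=\infty$ we define three constants of the single scatterer at $(0,R_*)$,
\begin{equation}
g=G,\qquad\alpha=\partial_R\lambda,\qquad\beta=-\partial_\varepsilon\lambda ,
\end{equation}
and note that $\lambda$ vanishes there. We assume that the resonance is crossed transversally, $\alpha\ne0$.

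The segment requires $u_0'/u_0=p\tan(p\ell/2)$ for $Y={\rm N}$ and $u_0'/u_0=-p\cot(p\ell/2)$ for $Y={\rm D}$. Even and odd states at the same $k$ have opposite $Y$. They are therefore degenerate exactly when, for some integer $j$,
\begin{subequations}
\begin{align}
p\ell+2\arctan(pG)&=j\pi,\label{eq:bragg}\\
\lambda+p^2G&=0.\label{eq:dual}
\end{align}
\end{subequations}
The state of parity $-\sigma$ has $Y={\rm D}$ for even $j$ and $Y={\rm N}$ for odd $j$.

By the implicit function theorem, Eq.~(\ref{eq:dual}) defines a unique curve $R(p^2)$ in a neighbourhood independent of $\ell$. Along this curve the left side of Eq.~(\ref{eq:bragg}) starts at zero and has derivative $\ell+O(1)>0$ in $p$. Hence there is exactly one solution for each $j\ge1$, up to a bound proportional to $a$.

To find the dispersion there, take the two real states $\psi_\pm$ with unit open-channel amplitude in the segment. Their Wronskian $J=\int(\psi_+\partial_z\psi_--\psi_-\partial_z\psi_+)\,dx\,dy$ is independent of $z$. Evaluating it at $z=a/2$ gives $|J|=p+O(e^{-c\ell})$. Since $\sin p\ell=O(p)$ by Eq.~(\ref{eq:bragg}), both squared cell norms equal $\ell/2+O(1)$. The velocity $-2i\partial_z$ has zero diagonal elements and an off-diagonal element of modulus $a|J|$. Degenerate perturbation theory in $k$, together with a Taylor expansion of Eqs.~(\ref{eq:bragg}) and (\ref{eq:dual}), gives the last result.

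\begin{result}
\label{res:dirac}
Under these assumptions and for large $a$, the even--odd crossings with $R$ near $R_*$ and small $p>0$ form a single sequence $j=1,2,\dots$, with $e^{ik_ja}=\sigma(-1)^j$ and
\begin{align*}
p_j(\ell+2g)&=j\pi+O(p_j^3+e^{-c\ell}),\\
R_j&=R_*+\frac{\beta-g}{\alpha}\,p_j^2+O(p_j^4+e^{-c\ell}).
\end{align*}
Each is a Dirac point with slopes $\pm2p_j[1+O(1/a)]$.
\end{result}

\section{\label{sec:discussion}Discussion}

As $a\to\infty$, Eq.~(\ref{eq:dual}) states that the even and odd phase shifts coincide, which is the dual CIR. At finite $a$ it is the exact form of that condition, including the evanescent coupling between sites. A symmetric 1D scatterer with a threshold resonance is known to transmit totally at zero energy~\cite{senn}. The counts of Sec.~\ref{sec:local} show when confinement must create such a resonance: a potential generally binds different numbers of even and odd states in 1D and in 3D, and the difference has to pass through the threshold.

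The radii in Results~\ref{res:sharp} and \ref{res:all} may be comparable to $R_V$ or smaller. The regime $R_V\ll R\ll a$ of Ref.~\cite{kim} is reached for $\xi$ slightly below $\pi$. Indeed, at $\xi=\pi$ the zero-energy $p$ state is $f=z\,h(r)$, with $h$ positive and decreasing. Then $W[f]=-\int f\,\nabla w\cdot\nabla f\,d^3r<0$ for every $R$. Together with the wide-guide bounds, this makes any large $R_1$ regular with $(N_+,N_-)=(1,1)$. The same holds at this $R_1$ for $\xi$ slightly below $\pi$, where $I_\infty=1$. Result~\ref{res:index} then gives closings at $R>R_1$.

States with nonzero angular momentum about the axis decouple and cannot remove a closing. The tight and wide limits and the estimate leading to Eq.~(\ref{eq:window}) remain valid when their channels are added. The open gaps found at small and large $R$ therefore contain gaps of the full 3D spectrum, although these states may add bands in between.

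Some questions remain open. Result~\ref{res:sharp}(b) does not decide the depths $\xi=\pi$ and $\xi=x_{1,1}$. At the first of them Result~\ref{res:all} gives a closing, but its radius may grow with $a$. Where $I_0=I_\infty$, as for $x_{3,1}<\xi<x_{1,2}$, a closing has been proved only for the fourth gap. We have not estimated how large $a$ must be in Results~\ref{res:index}, \ref{res:sharp} and \ref{res:dirac}. The smoothness and nondegeneracy assumptions of Result~\ref{res:dirac} must be checked for a given potential, and the other results do not use them.

\end{document}
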